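\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\Pol}{\mathcal P}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\title{Differentiability of typical self-conformal devil's staircases with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distribution function of a Gibbs measure on the attractor of a smooth iterated function system on the line, with no separation condition. For a typical system, and for all H\"older potentials at once, we find the Hausdorff dimension of the set where this function has no finite $\alpha$-H\"older derivative, for $\alpha\leq1$. In particular we find the sharp threshold beyond which the function is continuously differentiable. It follows that a typical self-conformal set of similarity dimension greater than one carries a H\"older continuous density and is the closure of its interior.
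\end{abstract}

\maketitle

\section{Introduction}

Darst \cite{Darst} found the dimension of the set where the Cantor function is not differentiable. His result was extended to Ahlfors regular measures by Falconer \cite{Falconer}, and to Gibbs measures on self-conformal sets by Kesseb\"ohmer and Stratmann \cite{KS} and Troscheit \cite{Troscheit}. In these works the pieces of the construction are separated, so the behaviour of the staircase at a point can be read from the one coding of that point. When the pieces overlap, a point may lie in exponentially many cylinders of a given size. Their contributions can average out, and the staircase can become smooth. The aim of this paper is to decide where this happens, at every point and not only almost everywhere.

Let $X=[0,1]$ and let $J$ be a finite set with at least two elements. A \emph{system} is a tuple $f=(f_i)_{i\in J}$ of $C^3$ maps from $X$ into its interior with $0<|f_i'|<1$. Systems form an open subset of the Banach space $C^3(X)^J$. Let $\Omega=J^{\N}$, let $\sigma$ be the shift, and let $\pi:\Omega\to E$ be the coding map onto the attractor. The geometric potential is $\varphi(\omega)=\log|f'_{\omega_1}(\pi\sigma\omega)|$. Given a H\"older potential $\psi$ on $\Omega$ with pressure $P(\psi)=0$, let $m$ be its invariant Gibbs measure and put
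\[
\mu=\pi m,\qquad F_\psi(x)=\mu((-\infty,x]).
\]
We write $S^\alpha_\infty$ for the set of $x$ at which $|F_\psi(y)-F_\psi(x)|/|y-x|^\alpha$ tends to $\infty$ as $y\to x$. We write $S^\alpha$ for the set where this quotient has no limit, finite or infinite. Thus $S^1\cup S^1_\infty$ is the set where $F_\psi$ has no finite derivative. Define
\[
P(T(q)\varphi+q\psi)=0,\qquad \gamma(q)=-T'(q),\qquad \gamma_\infty=\lim_{q\to\infty}\gamma(q),
\]
and let $\delta=T(0)$ be the similarity dimension. All these quantities are symbolic and take no account of overlaps.

Some systems have to be excluded, as singular Bernoulli convolutions show. Let $\Pol_d$ be the space of $J$-tuples of polynomials of degree at most $d$. Call a Borel set of systems \emph{thin} if, for some $d$, it meets every translate of $\Pol_d$ in a Lebesgue null set. A property holds for a \emph{typical} system if it holds outside a countable union of thin sets. For instance, start from any system $f$ and replace $f_i$ by
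\[
f_i(x)+\sum_{k\geq0}c_k\,\xi_{i,k}\,x^k ,
\]
where the $\xi_{i,k}$ are independent and uniform on $[-1,1]$ and the $c_k>0$ are as small as we like. By Fubini's theorem the new system is almost surely typical. So typical systems are prevalent in the sense of \cite{HSY}, and they are dense among $C^3$, $C^\infty$ and analytic systems.

We prove two theorems. In both, the exceptional set of systems does not depend on $\psi$ or $\alpha$.

\begin{Theo}\label{first}
For a typical system the following holds for every $\psi$. If $\gamma_\infty>1$, then $F_\psi$ is differentiable everywhere and $F_\psi'$ is H\"older continuous. If $\gamma_\infty<1$, then $F_\psi'=\infty$ on a set of positive Hausdorff dimension.
\end{Theo}

\begin{Theo}\label{second}
For a typical system the following holds for every $\psi$ and every $\alpha\in(0,1]$. If $\alpha>\gamma_\infty$, then
\[
\dim_H S^\alpha_\infty=\dim_H\big(S^\alpha\cup S^\alpha_\infty\big)=\inf_{q\geq0}\,\big(T(q)+\alpha q\big).
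\]
If $\alpha<\gamma_\infty$, then $S^\alpha$ and $S^\alpha_\infty$ are empty.
\end{Theo}

The value in Theorem~\ref{second} is the one found for $S^\alpha_\infty$ under strong separation in \cite{Troscheit}. It survives even when $\mu$ is absolutely continuous. The condition $\gamma_\infty>1$ holds when $\psi<\varphi$, which is the reverse of the condition in \cite{KS} and cannot occur without overlaps. It also holds for the natural potential $\psi=\delta\varphi$ as soon as $\delta>1$, and this gives the following.

\begin{Cor}\label{interior}
For a typical system with $\delta>1$, the attractor $E$ is the closure of its interior. Moreover, some interval is contained in the attractors of all nearby systems.
\end{Cor}

Much is known about the dimension of overlapping measures; see \cite{Rapaport,BKT} for analytic systems and \cite{OpenAI,KK} for the recent solution of the exact overlaps conjecture. Their multifractal analysis is studied in \cite{BF,Shmerkin}. Transversality gives absolute continuity for almost every parameter when entropy exceeds the Lyapunov exponent \cite{Solomyak,SSU,BSSS}. Continuous densities have needed much more. The method of Peres and Schlag \cite{PS} passes through Sobolev embedding and requires the symbolic correlation dimension to exceed $2$, and Shmerkin's theorem \cite{Shmerkin} gives densities in $L^q$ for finite $q$. The related question of interior points goes back to \cite{PSol}. The threshold $1$ has been reached in models where each node of the construction has its own independent random perturbation, for interior points in \cite{DSSS} and for H\"older densities in \cite{BR}. Open and dense conditions that produce intervals are known for sums of Cantor sets \cite{MY} and for smooth horseshoes \cite{MS}; see also \cite{Biebler}. To our knowledge, Theorem~\ref{first} is the first result on continuous densities that reaches the sharp threshold for typical systems in which the same maps are used at every step.

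We stress that typicality refers to nonlinear perturbations. We prove nothing new about Bernoulli convolutions themselves. We also leave open the case $\alpha=\gamma_\infty$, the dimension of $S^\alpha$ alone, and the best H\"older exponent of $F'_\psi$.

The proof has two parts. The first bounds the mass of the cylinders over an arbitrary point at a resolution \emph{finer} than the size of the cylinders. It says that the preimages of every point are almost as well spread as their number allows. The second says that $\mu$ has some regularity on average. A well spread set of preimages cannot concentrate where $\mu$ is irregular, and this turns the average statement into a pointwise one. The use of many words at once in a transversality argument goes back to Tsujii \cite{Tsujii}. The second moment estimate follows \cite{PS}, and the passage from nearly full dimension to equidistribution is in the spirit of \cite{BFLM}.

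Section~\ref{thermo} collects notation and the generic properties that we need. Section~\ref{count} contains the counting estimate. Theorems~\ref{first} and~\ref{second} are proved in Sections~\ref{proof1} and~\ref{proof2}, and the last section gives examples.

\section{Thermodynamic Formalism and Typical Systems}\label{thermo}

We use the standard theory of Gibbs measures \cite{Bowen,PW}. We write $A\prec B$ if $A/B$ is bounded above, and $A\asymp B$ if also $B\prec A$. Implied constants may depend on the system, the potentials and fixed small parameters, but not on words, points or scales.

For a word $w$ of length $|w|=n$, let $[w]$ be its cylinder and $w|k$ its prefix of length $k$. Put
\[
f_w=f_{w_1}\circ\dots\circ f_{w_n},\qquad \rho_w=\max_X|f_w'|,\qquad p_w=\exp\sup_{[w]}S_n\psi .
\]
Prefixes include the empty word and $w$ itself. Bounded distortion gives $|f_w'|\asymp\rho_w\asymp e^{S_n\varphi}$ on $[w]$ and $|f''_w|\prec\rho_w$. For any H\"older $\psi$ we have $p_{wv}\asymp p_wp_v$ and $\sum_{|w|=n}p_w\asymp e^{nP(\psi)}$. If $P(\psi)=0$, then $m[w]\asymp p_w$. In that case we may add a coboundary to $\psi$ and assume that
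\begin{equation}\label{gibbs}
m(wB)=\int_Be^{S_n\psi(w\omega)}\,dm(\omega)\qquad\text{for Borel }B\subset\Omega .
\end{equation}

The function $T$ is analytic, and is either affine or strictly convex. The Gibbs measure $m_q$ of $T(q)\varphi+q\psi$ satisfies
\begin{equation}\label{mq}
\frac{\int\psi\,dm_q}{\int\varphi\,dm_q}=\gamma(q),\qquad 0<\frac{h(m_q)}{-\int\varphi\,dm_q}=T(q)+q\gamma(q)\leq\gamma(q).
\end{equation}
In particular, $\gamma(1)$ is the entropy of $m$ divided by its Lyapunov exponent.

For $0<R<1$ let $W_R$ be the set of minimal words $u$ with $\rho_u\leq R$. Their cylinders partition $\Omega$, their lengths are $\asymp1+\log(1/R)$, and $\rho_u\geq c_0R$ for a constant $c_0>0$. For $s>0$ define
\[
B_s(x)=\sup\{p_w\rho_w^{-s}\,;\,\operatorname{dist}(x,f_w(X))\leq\rho_w/c_0\},
\]
and call $x$ \emph{$s$-light} if $B_s(x)<\infty$. If $u\in W_R$ and $f_u(X)$ meets $B(x,R)$, then $p_w\leq B_s(x)\rho_w^s$ for every prefix $w$ of $u$.

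\begin{Lemma}\label{light}
Let $P(\psi)=0$. If $s<\gamma_\infty$, then $B_s$ is bounded. In general, the points that are not $s$-light form a set of dimension at most $\max\{0,T(q)+sq\}$ for every $q\geq0$.
\end{Lemma}

\begin{proof}
The sum $\sum_wp_w^q\rho_w^{t-sq}$ converges whenever $t>T(q)+sq$. If $s<\gamma_\infty$ we can take $t=0$ and $q$ large, which proves the first claim. A point that is not $s$-light lies in infinitely many of the $(\rho_w/c_0)$-neighbourhoods of the sets $f_w(X)$ with $p_w\geq\rho_w^s$. The sum of $\rho_w^t$ over these words converges, which proves the second.
\end{proof}

\subsection{The orbit graph}
Let $\Gamma_f$ be the graph with vertex set $X$ that has, for each $(i,z)\in J\times X$, an edge directed from $f_i(z)$ to $z$. Words $w$ with $x\in f_w(X)$ correspond bijectively to directed walks from $x$, and the walk of $w$ ends at $f_w^{-1}(x)$. Loops and pairs of edges with the same endpoints count as cycles. The next lemma is a version of the usual argument for generic freeness.

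\begin{Lemma}\label{generic}
A typical system has the property
\[
\text{\rm(G)}\qquad\text{every connected component of $\Gamma_f$ contains at most one cycle.}
\]
\end{Lemma}

\begin{proof}
If (G) fails, some finite subgraph has $d$ vertices and $d'>d$ edges. There are countably many possible labelled graphs, so fix one. Its realisation consists of distinct points $z_1,\dots,z_d$ that satisfy $d'$ equations $f_i(z_b)=z_a$, with distinct pairs $(i,b)$. The systems that admit a realisation form an $F_\sigma$ set.

Extend $f$ to a $C^1$ map on $\R$ and replace it by $f+t$ with $t\in\Pol_d$. By Lagrange interpolation, the derivative of the $d'$ equations with respect to $t$ is surjective. So the solutions $(t,z)$ form a $C^1$ manifold of dimension $\dim\Pol_d+d-d'<\dim\Pol_d$. Its projection to $\Pol_d$ is null.
\end{proof}

\begin{Lemma}\label{walks}
Assume {\rm(G)}, and fix $x,z\in X$ and $n\geq1$. At most two directed walks of length $n$ lead from $x$ to $z$, and at most two lead from $x$ to a vertex on a cycle.
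\end{Lemma}

\begin{proof}
A directed walk never immediately retraces an edge. The component of $x$ is a tree, or a cycle with trees attached. A walk that uses no edge of the cycle is the unique tree path between its endpoints. Any other walk follows the unique path to the cycle, runs around it in one of two directions, and may then leave it for good. Such a walk is longer than the tree path, if there is one. Both claims follow.
\end{proof}

\subsection{Transversality}
Let $s$ be a word of length $n$, let $y\in X$, and put $y_k=f_{s_{k+1}\cdots s_n}(y)$. The derivative of $f_s(y)$ with respect to the system, in the direction $t=(t_i)_{i\in J}$, is
\begin{equation}\label{deriv}
\partial_tf_s(y)=\sum_{k=1}^nf'_{s|k-1}(y_{k-1})\,t_{s_k}(y_k).
\end{equation}
The same formula holds for $\pi(\omega)$, with $n=\infty$ and $y_k=\pi(\sigma^k\omega)$. Since the maps contract, the first two derivatives of $f_s(y)$ and $\pi(\omega)$ along a translate of $\Pol_d$ are locally bounded, uniformly in $s$, $y$ and $\omega$.

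\begin{Lemma}\label{trans}
Let $f^0$ satisfy {\rm(G)}. There are a neighbourhood $\U$ of $f^0$, a degree $d$ and $c>0$ with the following property. If $\omega_1\neq\omega'_1$, then $\Delta=\pi(\omega)-\pi(\omega')$ satisfies $|\Delta|+|\nabla\Delta|\geq c$ on $\U$, where the gradient is taken along $\Pol_d$.
\end{Lemma}

\begin{proof}
By compactness and continuity it suffices to consider one pair with $\pi(\omega)=\pi(\omega')=x$ at $f^0$, and to find a polynomial direction $t$ with $\partial_t\Delta\neq0$. By \eqref{deriv}, $\partial_t\Delta$ is the integral of $t$ against a finite signed measure on the edge set $J\times X$. We show that this measure is not zero.

Let $e\neq e'$ be the first edges of the walks of $\omega$ and $\omega'$. If $\omega'$ uses $e$, then it returns to $x$, so $e'$ lies on a directed cycle. The same holds with the roles exchanged. By (G), two edges leaving $x$ cannot both lie on directed cycles. So we may assume that $\omega'$ never uses $e$. The walk of $\omega$ can use $e$ again only in consecutive turns around the cycle. Hence the mass at $e$ is a finite or infinite sum $1+D+D^2+\cdots$ with $|D|<1$, which is not zero.
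\end{proof}

\section{Counting Cylinders over a Point}\label{count}

The following estimate is the main step. It holds at all points, and $r$ may be much smaller than $R$.

\begin{Prop}\label{counting}
For a typical system the following holds. Let $\psi$ be H\"older with $P(\psi)\leq0$, and let $s,\epsilon>0$. Suppose that $0<r\leq R<1$, $x\in\R$, $y\in X$ and $\C\subset W_R$. Suppose also that
\[
|f_u(y)-x|\leq2r\qquad\text{and}\qquad p_w\leq B\rho_w^s
\]
for every $u\in\C$ and every prefix $w$ of $u$. Then
\[
\sum_{u\in\C}p_u\prec B\,r^{-\epsilon}(R^s+r).
\]
\end{Prop}

\begin{proof}
The words of $\C$ have length $O(1+\log(1/r))$. So we may assume that they all have the same length $n$, and we may lose factors $e^{\epsilon n}$. Each $\psi$ can be approximated uniformly from below by locally constant potentials with rational values, and there are countably many of these. It is therefore enough to fix one such $\psi$, a rational $\epsilon>0$ and an integer $Q\geq4$, and to show that typically
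\begin{equation}\label{goal}
\sum_{u\in\C}p_u\prec B\,e^{\epsilon n}n^{2/Q}r^{-3/Q}(R^s+r).
\end{equation}
By Lemma~\ref{generic} and separability, it suffices to prove this outside a thin subset of a neighbourhood of a given system $f^0$ that satisfies (G). We take the neighbourhood to be a ball $\U$ on which $\lambda_-\leq|f_i'|\leq\lambda<1$. Choose $\ell$, and then $\epsilon_1\in(0,1/2)$ and $L>\ell$, such that
\begin{equation}\label{choice}
2Q^2\sum_{k\geq1}e^{-\epsilon\max(k,\ell)}+2Qe^{-\epsilon\ell}\leq\frac12,\qquad
\frac{\epsilon_1+2\lambda^L}{1-\lambda}\leq\frac{\lambda_-^\ell}{4Q}.
\end{equation}

\emph{Step 1: separated tuples.} Fix $x_0\in X$. For a word $v$ with $x_0\in f^0_v(X)$ put $z(v)=(f^0_v)^{-1}(x_0)$, and let $Z$ be the finite set of these points with $|v|\leq L$. For each $z\in Z$ choose, by Weierstrass' theorem, a polynomial $P_z$ such that
\[
|P_z|\leq2\text{ on }X,\qquad P_z>\tfrac12\text{ near }z,\qquad |P_z|<\epsilon_1\text{ near }Z\setminus\{z\}.
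\]
By compactness we can choose an open interval $U$ centred at $x_0$, and shrink $\U$, so that the following holds. If $f\in\U$, $|v|\leq L$ and $f_v(y')\in U$, then $z(v)$ is defined, and $y'$ lies in the neighbourhood of $z(v)$ where the above bounds hold. Let $U'$ be the middle half of $U$. Shrink $\U$ again so that $f_v(y')$ varies by less than $|U|/4$ over $\U$, for all words $v$ and all $y'\in X$.

Call a tuple $(s^1,\dots,s^Q)$ of words of a common length greater than $L$ \emph{separated} if all the points $z(s^j|k)$ with $1\leq k\leq L$ are defined, and
\[
z(s^i|\ell)\neq z(s^j|k)\qquad\text{whenever }(j,k)\neq(i,\ell).
\]
Fix such a tuple and $y'\in X$. Suppose that all $f_{s^j}(y')$ lie in $U'$ for some $f\in\U$. Then they lie in $U$ for all $f\in\U$. Let $t^i$ be the direction that adds $P_{z(s^i|\ell)}$ to every map of the system, and compute $\partial_{t^i}f_{s^j}(y')$ by \eqref{deriv}. For $i=j$, the term $k=\ell$ has constant sign on $\U$ and modulus at least $\lambda_-^\ell/2$. By \eqref{choice}, all other terms of any one entry add up to at most $\lambda_-^\ell/(4Q)$ in modulus.

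The matrix of derivatives is thus diagonally dominant with fixed signs. Since $\U$ is convex, the map $f\mapsto(f_{s^j}(y'))_{j\leq Q}$ expands sup-distances by at least $\lambda_-^\ell/4$ on each slice of $\U$ parallel to $t^1,\dots,t^Q$. Let $d$ bound the degrees of the $P_z$. By Fubini's theorem, in any translate of $\Pol_d$, the set of $f\in\U$ for which
\begin{equation}\label{event}
\text{the points $f_{s^j}(y')$ lie in $U'$ and form a set of diameter at most $2^{-k}$}
\end{equation}
has measure $\prec2^{-k(Q-1)}$.

Let $Y_k$ be a $2^{-k}$-dense subset of $X$ with $O(2^k)$ points. For $y'\in Y_k$, let $\Sigma(n',k,y')$ be the sum of $p_{s^1}\cdots p_{s^Q}$ over the separated tuples of length $n'$ that satisfy \eqref{event}. Since $P(\psi)\leq0$, the function
\[
\sum_{n',k\geq1}\ \sum_{y'\in Y_k}(n')^{-2}\,2^{k(Q-3)}\,\Sigma(n',k,y')
\]
has finite integral over each slice of $\U$. So outside a thin set
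\begin{equation}\label{moment}
\Sigma(n',k,y')\prec(n')^2\,2^{-k(Q-3)}\qquad\text{for all }n',k,y'.
\end{equation}
Finitely many of the intervals $U'$ cover $X$. We take $\U$ small enough for all of them, and fix $f\in\U$ for which \eqref{moment} holds for each.

\emph{Step 2: finding a spread out subfamily.} Let $M(w)$ be the sum of $p_u$ over the words $u\in\C$ that begin with $w$. Choose $w$ to maximise $e^{\epsilon|w|}M(w)$. Then
\begin{equation}\label{spread}
\sum_{u\in\C}p_u\leq e^{\epsilon n}M(w),\qquad M(wv)\leq e^{-\epsilon|v|}M(w)\quad\text{for all }v.
\end{equation}
If $n-|w|\leq L$, then $M(w)\prec BR^s$ and \eqref{goal} follows. Otherwise, since $c_0R\leq\rho_w\leq1$ and $r\leq R$, we have $p_wr/\rho_w\prec B(R^s+r)$. So it suffices to prove
\begin{equation}\label{goal2}
M(w)\prec n^{2/Q}p_w\,(r/\rho_w)^{1-3/Q}.
\end{equation}
As $M(w)\prec p_w$, we may assume that $r/\rho_w$ is smaller than any given constant.

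The points $f_v(y)$ with $wv\in\C$ lie in an interval of length $O(r/\rho_w)$. Hence there are $k$ with $2^{-k}\asymp r/\rho_w$, a point $y'\in Y_k$ and one of our intervals $U'$, such that the points $f_v(y')$ all lie in $U'$ and form a set of diameter at most $2^{-k}$.

Choose $s^1,\dots,s^Q$ independently among these words $v$, with probabilities $p_{wv}/M(w)$. By \eqref{spread}, any given prefix of length $a$ has probability at most $e^{-\epsilon a}$. For $i\neq j$ and $a\leq L$ we claim that
\[
\operatorname{Prob}\big(z(s^i|\ell)=z(s^j|a)\big)\leq2e^{-\epsilon\max(a,\ell)}.
\]
Indeed, condition on the word whose prefix is shorter. By Lemma~\ref{walks} for $f^0$, there are at most two possibilities for the longer prefix. If $z(s^i|\ell)=z(s^i|a)$ with $a\neq\ell$, then $z(s^i|\ell)$ lies on a cycle, and by the same lemma this has probability at most $2e^{-\epsilon\ell}$. By \eqref{choice}, the tuple is therefore separated with probability at least $1/2$. Since $p_{wv}\asymp p_wp_v$, we obtain from \eqref{moment} that
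\[
\big(M(w)/p_w\big)^Q\prec\Sigma(n-|w|,k,y')\prec n^2(r/\rho_w)^{Q-3}.
\]
This is \eqref{goal2}.
\end{proof}

\section{Proof of Theorem~\ref{first}}\label{proof1}

Fix a smooth function $b$ supported in $[-1,1]$ with $\int b=1$. For a measure $\nu$ on $\R$ put
\[
A_r\nu(x)=\frac1r\int b\Big(\frac{z-x}r\Big)\,d\nu(z),\qquad D_r\nu=A_{r/2}\nu-A_r\nu .
\]
The norm $\|D_r\nu\|_1$ is at most a constant times the total variation of $\nu$. Fix a letter $0\in J$ and let $\underline0$ be the constant sequence.

\subsection{Regularity on average}
We begin with a second moment estimate.

\begin{Lemma}\label{secondmoment}
Let $\U$ and $d$ be as in Lemma~\ref{trans}. Let $\chi\geq0$ be a smooth function on a translate of $\Pol_d$, with compact support in $\U$. Let $\rho^0_w>0$ be numbers with $\rho^0_w\leq\rho_w$ on that support, and let $0<\eta<1$. If $\nu$ is a positive measure on $\{u\underline0\,;\,|u|=n\}$, and $\rho_u^0\leq r$ whenever $|u|=n$, then
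\[
\int\chi\,\|D_r\pi\nu\|_2^2\,dt\prec n^2r^\eta\sum_{|w|\leq n}\nu[w]^2(\rho^0_w)^{-1-\eta}.
\]
\end{Lemma}

\begin{proof}
We have
\[
\|D_r\pi\nu\|_2^2=\frac1r\iint K'\Big(\frac{\pi\omega-\pi\omega'}r\Big)\,d\nu(\omega)\,d\nu(\omega'),
\]
where $K$ is smooth and compactly supported, because the kernel of $D_r$ has integral zero. The diagonal is accounted for by the terms with $|w|=n$.

Consider a pair $w\omega$, $w\omega'$ with $\omega_1\neq\omega_1'$ and $|w|<n$. The difference of their projections is $G=a\Delta$. Here $\Delta$ is as in Lemma~\ref{trans}, and $a$ is the mean of $f_w'$ between $\pi\omega$ and $\pi\omega'$. Now $\log|f_w'|$ is a sum of $|w|$ terms with bounded first and second derivatives in $t$. Hence
\[
|a|\asymp\rho_w\geq\rho_w^0,\qquad|\nabla a|\prec n|a|,\qquad|\nabla^2a|\prec n^2|a| .
\]
Put $\tau=r/\rho^0_w$, and suppose first that $n\tau$ is less than a small constant. Where $G/r$ lies in the support of $K$ we have $|\Delta|\prec\tau$. There Lemma~\ref{trans} gives $|\nabla G|\asymp|a|$, and it also shows that this part of the support of $\chi$ has measure $\prec\tau$. Integrating by parts,
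\[
\Big|\int\chi\,K'(G/r)\,dt\Big|=r\,\Big|\int K(G/r)\operatorname{div}\Big(\frac{\chi\nabla G}{|\nabla G|^2}\Big)dt\Big|\prec n^2\tau^2 .
\]
For all $\tau$ the left side is $O(1)$. So in every case it is $\prec\min(1,n^2\tau^2)\leq n^2\tau^{1+\eta}$. Pairs with longest common prefix $w$ have mass at most $\nu[w]^2$, and the lemma follows.
\end{proof}

To treat all potentials at once, we expand a Gibbs measure around a nearby one taken from a countable family. This is a simple cluster expansion.

\begin{Lemma}\label{expansion}
Let $\psi$ satisfy \eqref{gibbs} and let $\kappa,\epsilon>0$. There are $c>0$ and a locally constant, rational valued $\psi_0\leq\psi$, with weights $p^0_u$, such that for large $n$ and $|u|=n$,
\[
m[u]=p^0_u\Big(\sum_{A}g_A(u)+O(e^{-cn})\Big).
\]
Here $A$ runs over the subsets of $\{1,\dots,n\}$ with $\#A\leq2\kappa n$, the function $g_A$ depends only on the letters in the positions $A$, and $\sum_A\|g_A\|_\infty\leq e^{\epsilon n}$.
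\end{Lemma}

\begin{proof}
The oscillation of $\psi$ on cylinders of length $k$ is $O(\vartheta^k)$ for some $\vartheta<1$. Fix $1<\Lambda<1/\vartheta$, and decrease $\epsilon$ so that $e^\epsilon<\Lambda^\kappa$. Telescoping the minima of $\psi$ on cylinders, we find $k_0$, and $\psi_0\leq\psi$ depending on $k_0$ letters, with
\[
\psi-\psi_0=\sum_{k\geq k_0}V_k,\qquad\sum_k\Lambda^k\|V_k\|_\infty\leq\epsilon,
\]
where $V_k$ depends on the first $k$ letters.

Expand $\exp\sum_{i<n}\sum_kV_k(\sigma^i(u\omega))$ as a power series, and let the \emph{weight} of a monomial be the sum of its indices $k$. The sup norms of the monomials, each multiplied by $\Lambda^{\text{weight}}$, add up to at most $e^{\epsilon n}$. So the monomials of weight greater than $\kappa n$ contribute at most $e^{\epsilon n}\Lambda^{-\kappa n}$. Each of the others involves at most $\kappa n$ letters of $u$. The factor $e^{S_n\psi_0(u\omega)}/p^0_u$ is at most $1$ and involves only the last $k_0$ letters of $u$. Multiply by this factor, integrate in $\omega$, and use \eqref{gibbs}.
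\end{proof}

\begin{Prop}\label{mean}
For a typical system and every $\psi$ with $\gamma(1)>1$, there are $C,\zeta>0$ with the following property. For every word $v$, the measure $\pi(m|_{[v]})$ has a density $h_v$, and
\[
\|h_v(\cdot+a)-h_v\|_1\leq C^{|v|+1}|a|^\zeta\qquad(a\in\R).
\]
\end{Prop}

\begin{proof}
We first specify the exceptional systems. Consider the following countable set of data: rationals $\eta\in(0,1)$ and $\kappa>0$, an integer $N$, and locally constant, rational valued potentials $\varphi_0$ and $\psi_0$ with $P(\psi_0)\leq0$. For $j\geq1$ put $r=2^{-j}$ and $n=Nj$. A \emph{pattern} $\mathbf a$ prescribes letters in at most $3\kappa n$ of the positions $1,\dots,n$. We require $\kappa$ to be so small that there are at most $r^{-\eta/16}$ patterns.

Put $\rho^0_w=\exp\inf_{[w]}S_{|w|}\varphi_0$. Call a word of length $n$ \emph{good} if all its prefixes satisfy
\[
p^0_w\leq r^{-\eta/2}(\rho^0_w)^{1+\eta}.
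\]
Let $\nu_{\mathbf a}$ give mass $p^0_u$ to $u\underline0$ for each good word $u$ that matches $\mathbf a$. These measures do not depend on the system. Since $\nu_{\mathbf a}[w]\prec p^0_w$, we have
\[
\sum_{|w|\leq n}\nu_{\mathbf a}[w]^2(\rho^0_w)^{-1-\eta}\prec n\,r^{-\eta/2}.
\]
Consider the open set of systems with $\varphi>\varphi_0$ and $\max_i\|f_i'\|_\infty^N<1/4$. For $\chi$ supported in this set, Lemma~\ref{secondmoment} shows that
\[
\int\chi\sum_jr^{-\eta/4}\sum_{\mathbf a}\|D_r\pi\nu_{\mathbf a}\|_2^2\,dt<\infty .
\]
By Lemmas~\ref{generic} and~\ref{trans} and separability, a typical system in this open set therefore satisfies
\begin{equation}\label{patterns}
\|D_r\pi\nu_{\mathbf a}\|_1\prec\|D_r\pi\nu_{\mathbf a}\|_2\prec r^{\eta/8}\qquad\text{for all $j$ and }\mathbf a .
\end{equation}

Now fix a system for which this holds for all data, and fix $\psi$ with $\gamma(1)>1$. Choose $\eta$ with $1+\eta<\gamma(1)$. The function $\theta\mapsto P((1+\theta)\psi-\theta(1+\eta)\varphi)$ vanishes at $0$ and has negative derivative there. So we can choose $\theta>0$ and $\varphi_0<\varphi$ with
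\[
P\big((1+\theta)\psi-\theta(1+\eta)\varphi_0\big)<0 .
\]
Choose $N$ with $\max_i\|f_i'\|_\infty^N<1/4$, then $\kappa$ as above, and then $\epsilon$ with $e^{\epsilon n}\leq r^{-\eta/32}$. Take $\psi_0$ from Lemma~\ref{expansion}. As $p^0_w\leq p_w$, the words that are not good have total $m$-mass
\[
\prec r^{\theta\eta/2}\sum_wp_w^{1+\theta}(\rho^0_w)^{-\theta(1+\eta)}\prec r^{\theta\eta/2}.
\]

Let $|v|\leq\kappa n$. We estimate $\|D_r\pi(m|_{[v]})\|_1$ in three steps. First move each $\omega$ to $(\omega|n)\underline0$. This moves $\pi\omega$ by at most $r^2$ and changes the norm by $O(r)$. Next discard the words that are not good, at a cost $O(r^{\theta\eta/2})$. Finally apply Lemma~\ref{expansion}. Up to an error of mass $O(e^{-cn})$, what remains is a linear combination of the measures $\nu_{\mathbf a}$ with coefficients at most $e^{\epsilon n}$ in modulus. By \eqref{patterns} it contributes $O(r^{\eta/8-\eta/16-\eta/32})$. If $|v|>\kappa n$ we use the trivial bound instead. In all cases we obtain
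\[
\|D_r\pi(m|_{[v]})\|_1\leq C_1^{|v|+1}r^{\zeta_1}
\]
for some $C_1>1$ and $\zeta_1\in(0,1)$.

Thus $A_r\pi(m|_{[v]})$ converges in $L^1$ along dyadic $r$ to a density $h_v$, with error $\prec C_1^{|v|}r^{\zeta_1}$. Translation by $a$ changes $A_r\pi(m|_{[v]})$ by $O(|a|/r)$ in $L^1$. For $|a|\leq1$ take $r\asymp|a|^{1/2}$; for $|a|>1$ the claim is trivial.
\end{proof}

\subsection{From averages to points}

\begin{Prop}\label{pointwise}
For a typical system, let $\gamma(1)>1$ and $\eta>0$. There is $\zeta'>0$ such that
\[
\Big|\frac1r\int g\Big(\frac{z-x}r\Big)\,d\mu(z)\Big|\prec B_{1+\eta}(x)\,r^{\zeta'}
\]
for all $x\in\R$, all $0<r<1$, and all $1$-Lipschitz functions $g$ supported in $[-1,1]$ with $\int g=0$.
\end{Prop}

\begin{proof}
Define $R$ by $r=R^{1+\eta}$, and put $\tau=r/R=R^\eta$. By \eqref{gibbs}, the integral $\int g((z-x)/r)\,d\mu$ equals $\sum_{u\in W_R}p_uI_u$, where
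\[
I_u=\int g\Big(\frac{f_u(\pi\omega)-x}r\Big)G_u(\omega)\,dm(\omega),\qquad G_u(\omega)=\frac{e^{S_{|u|}\psi(u\omega)}}{p_u}\leq1 .
\]
The functions $G_u$ oscillate by $O(\vartheta^\ell)$ on cylinders of length $\ell$, for some $\vartheta<1$, uniformly in $u$. We need only those $u$ for which there is $y_u\in X$ with $|f_u(y_u)-x|\leq r$.

Divide $X$ into intervals $Y$ of equal length between $\tau/2$ and $\tau$. Let $Y^*$ be the concentric enlargement of $Y$ by a large constant factor. Suppose that $y_u\in Y$, and put
\[
\tilde g(y)=g\Big(\frac{f_u(y_u)-x+f_u'(y_u)(y-y_u)}r\Big).
\]
Then $\int\tilde g=0$. Both $\tilde g$ and $g((f_u-x)/r)$ vanish outside $Y^*$, and they differ by $O(R\tau^2/r)=O(\tau)$ on $X$. Replace the second function by the first, and replace $G_u$ by a constant on each cylinder $[v]$ of length $\ell$. Since $\tilde g$ has integral zero, we get $|I_u|\prec\Theta(Y)$, where
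\[
\Theta(Y)=(\tau+\vartheta^\ell)\,\mu(Y^*)+\sum_{|v|=\ell}\frac1\tau\iint_{Y^*\times Y^*}|h_v(z)-h_v(z')|\,dz\,dz' .
\]
This quantity does not depend on $u$. By Proposition~\ref{mean},
\[
\sum_Y\Theta(Y)\prec\tau+\vartheta^\ell+(C\,\#J)^\ell\,\tau^\zeta\prec\tau^{\zeta_2}
\]
for some $\zeta_2>0$, if $\ell$ is the integer part of a small multiple of $\log(1/\tau)$.

Fix a point $y\in Y$. Every $u$ with $y_u\in Y$ satisfies $|f_u(y)-x|\leq r+R\tau=2r$. Proposition~\ref{counting} with $s=1+\eta$ gives
\[
\sum_{u\,:\,y_u\in Y}p_u\prec B_{1+\eta}(x)\,r^{1-\epsilon}.
\]
Hence $r^{-1}\sum_up_u|I_u|\prec B_{1+\eta}(x)\,r^{-\epsilon}\tau^{\zeta_2}$. As $\tau=r^{\eta/(1+\eta)}$, it remains to take $\epsilon$ small.
\end{proof}

\begin{Lemma}\label{finite}
For a typical system, if $\gamma(1)>1$ and $x$ is $s$-light for some $s>1$, then $F_\psi$ has a finite derivative at $x$. Moreover $|A_r\mu(x)-F'_\psi(x)|\prec B_s(x)r^{\zeta'}$.
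\end{Lemma}

\begin{proof}
For $r/2\leq r'\leq r$, Proposition~\ref{pointwise} gives $|A_{r'}\mu(x)-A_r\mu(x)|\prec B_s(x)r^{\zeta'}$. So $A_r\mu(x)$ tends to a finite limit $h(x)$ at the stated rate. For any Lipschitz $g$ supported in $[-1,1]$, apply the proposition to a multiple of $g-b\int g$. This shows that
\[
\frac1r\int g\Big(\frac{z-x}r\Big)\,d\mu(z)\to h(x)\int g .
\]
Approximating the indicator functions of $[0,1/2]$ and $[-1/2,0]$ from above and below gives $F'_\psi(x)=h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Suppose that $\gamma_\infty>1$, so that $\gamma(1)>1$, and fix $s\in(1,\gamma_\infty)$. By Lemma~\ref{light} the function $B_s$ is bounded. By Lemma~\ref{finite}, $F_\psi'$ exists everywhere and $\|A_r\mu-F'_\psi\|_\infty\prec r^{\zeta'}$. Since $A_r\mu$ has Lipschitz constant $O(r^{-2})$, taking $r=|x-x'|^{1/3}$ shows that $F'_\psi$ is H\"older continuous. The case $\gamma_\infty<1$ follows from the lower bound in Section~\ref{lower}, with $\alpha=1$.
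\end{proof}

\begin{proof}[Proof of Corollary~\ref{interior}]
Take $\psi=\delta\varphi$, so that $\gamma\equiv\delta>1$. Then $\mu$ has a continuous density $h$. Its support is $E$, so the open set $\{h>0\}$ is a dense subset of $E$.

For the second claim we construct a recurrent compact set in the sense of \cite{MY}. Let $h(x)>0$, and let $u$ range over the words of $W_R$ with $x\in f_u(X)$. By \eqref{gibbs} and continuity, for small $R$,
\[
h(x)\prec\frac1R\sum_up_u\,h(f_u^{-1}x),\qquad\sum_up_u\prec\mu(B(x,R))\leq4R\,h(x).
\]
So there is $a>0$, independent of $x$, such that $h(f_u^{-1}x)>a$ for some $u$. Hence the compact set $\mathcal K=\{h\geq a\}$ has non-empty interior, and it is covered by finitely many of the open sets $f_u(\{h>a\})$. This covering persists under small perturbations of the system. The inclusion $\mathcal K\subset\bigcup_uf_u(\mathcal K)$ forces $\mathcal K$ to lie in the attractor.
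\end{proof}

\section{Proof of Theorem~\ref{second}}\label{proof2}

Fix a system for which Propositions~\ref{counting} and~\ref{mean} and property (G) hold. Write $H(\alpha)=\inf_{q\geq0}(T(q)+\alpha q)$.

\subsection{Upper bound}
Let $s>\alpha$, with $s<1$ if $\alpha<1$. We claim that $F_\psi$ has a finite $\alpha$-H\"older derivative at every $s$-light point $x$. Letting $s$ decrease to $\alpha$ in Lemma~\ref{light} then gives $\dim_H(S^\alpha\cup S^\alpha_\infty)\leq H(\alpha)$ if $\alpha>\gamma_\infty$, and shows that this set is empty if $\alpha<\gamma_\infty$.

Let $\C$ be the set of $u\in W_r$ for which $f_u(X)$ meets $B(x,r)$. Then $\mu(B(x,r))\prec\sum_{u\in\C}p_u$, and Proposition~\ref{counting} applies to $\C$ with $R=r$ and any $y$. There are three cases.

If $\alpha<1$, the proposition gives $\mu(B(x,r))\prec B_s(x)r^{s-\epsilon}$. So the $\alpha$-H\"older derivative at $x$ is $0$.

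If $\alpha=1$ and $\gamma(1)>1$, the claim is Lemma~\ref{finite}.

Suppose finally that $\alpha=1$ and $\gamma(1)\leq1$. Since $\gamma(1)<s$, the function $\theta\mapsto P((1-\theta)\psi+\theta s\varphi)$ has negative derivative at $0$. So for suitable small $\theta,\kappa>0$ the potential $\psi'=(1-\theta)\psi+\theta s\varphi+\kappa$ satisfies $P(\psi')\leq0$, and also $e^{\kappa|w|}\rho_w^{s-1}\leq1$ for all $w$. Let $p'_w$ be the weights of $\psi'$, and allow constants to depend on $x$. For every prefix $w$ of a word in $\C$, lightness gives
\[
p_w\prec e^{-\kappa|w|}p'_w,\qquad p'_w\prec e^{\kappa|w|}\rho_w^s\leq\rho_w .
\]
Proposition~\ref{counting} for $\psi'$, with exponent $1$, yields $\sum_{u\in\C}p'_u\prec r^{1-\epsilon}$. The words of $\C$ have length at least $c\log(1/r)$ for some $c>0$. Hence $\mu(B(x,r))\prec r^{1-\epsilon+c\kappa}$, and $F'_\psi(x)=0$.

\subsection{Lower bound}\label{lower}
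Let $\alpha>\gamma_\infty$, and take $q\geq0$ with $\gamma(q)<\alpha$. Put $D=T(q)+q\gamma(q)$, so that $0<D<1$ by \eqref{mq}. We show that $\dim_HS^\alpha_\infty\geq D$. This is enough. If $\gamma(0)<\alpha$ we take $q=0$ and get $D=T(0)=H(\alpha)$. Otherwise we let $q$ decrease to the solution of $\gamma(q)=\alpha$, and $D$ tends to $H(\alpha)$.

By (G) the maps have distinct fixed points, so $E$ is infinite. Hence there are words $v_-,v_0,v_+$ whose images $f_v(X)$ are disjoint and lie in this order. For $m_q$-almost every $\omega$, the times $n_k$ at which $\sigma^{n_k}\omega\in[v_0]$ satisfy $n_{k+1}/n_k\to1$. Put $x=\pi\omega$ and, given $r$, let $w=\omega|n_k$ be the first of these prefixes with $\rho_w\leq r$. Each of $[x-r,x]$ and $[x,x+r]$ contains one of the two sets $f_{wv_\pm}(X)$. By the ergodic theorem and \eqref{mq}, both intervals therefore have $\mu$-measure at least $r^{\gamma(q)+o(1)}$. So $x\in S^\alpha_\infty$.

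Given $\epsilon\in(0,D/2)$, we can thus find a compact set $\Omega'\subset\pi^{-1}(S^\alpha_\infty)$ with $m_q(\Omega')>0$, such that $m_q[w]\prec\rho_w^{D-\epsilon}$ for all $w$ with $[w]\cap\Omega'\neq\varnothing$. Apply Proposition~\ref{counting} to the potential $T(q)\varphi+q\psi$, with $R=r$, and to those words of $W_r$ whose cylinders meet $\Omega'$ and whose images meet a given ball. This gives
\[
\pi(m_q|_{\Omega'})(B(x,r))\prec r^{D-2\epsilon}\qquad\text{for all }x\text{ and }r.
\]
The mass distribution principle gives $\dim_HS^\alpha_\infty\geq D-2\epsilon$. This completes the proof of Theorem~\ref{second}, and also of the second part of Theorem~\ref{first}.\qed

\section{Examples}

\paragraph{Example -- The natural measure}
For $\psi=\delta\varphi$ we have $T(q)=\delta(1-q)$ and $\gamma_\infty=\delta$. The potential varies with the system, which is allowed because our exceptional set does not depend on it. For a typical system with $\delta<1$, the derivative of $F_\psi$ is infinite on a set of dimension $\delta$. For a typical system with $\delta>1$, the function $F_\psi$ is continuously differentiable, however close $\delta$ is to $1$.

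\paragraph{Example -- Two almost linear contractions}
Take two affine maps with slope $a\in(1/2,1)$ and distinct fixed points, and Bernoulli weights $p\geq1/2$ and $1-p$. This system generates a biased Bernoulli convolution, and
\[
T(q)=-\frac{\log(p^q+(1-p)^q)}{\log a},\qquad\gamma_\infty=\frac{\log p}{\log a}.
\]
If $p<a$, every sufficiently small typical perturbation of the two maps has a continuously differentiable staircase. For $p=1/2$ this covers the whole range $1/2<a<1$. For the linear maps, to our knowledge, the corresponding statement for almost every $a$ is known only when $a>2^{-1/2}$; see \cite{Solomyak,Shmerkin}.

If $p>a$, let $t$ solve $p^t(1-p)^{1-t}=a$. The function $T$ depends continuously on the system. So, as the typical perturbation tends to zero, the dimension of the set where the staircase has no finite derivative tends to
\[
\frac{t\log t+(1-t)\log(1-t)}{\log a}.
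\]
For $a=0.6$ and $p=0.7$ this is about $0.93$. In this case $\gamma(1)>1$, so the measure is absolutely continuous by Proposition~\ref{mean}.

\end{document}
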